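\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lo}{\underline{k}}
\newcommand{\hi}{\overline{k}}

\title{Similarity Reductions of the Extended Discrete KP Hierarchy:\\ Darboux Chains, Affine Weyl Groups and Degree Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the discrete systems that arise by similarity reduction of the extended discrete KP hierarchy, on an arbitrary invariant submanifold $\mathcal S_{n,r,l}$ and with an arbitrary number $p$ of times. For non-resonant parameters each system is shown to be finite-dimensional and equivalent to a closed chain of direct and inverse Darboux transformations of an operator of order $p$. One or two affine Weyl groups of type $A$ act by B\"acklund transformations, and the lattice shift is an explicit element of the extended group. For $p=2$ the chain is the Veselov--Shabat lattice of period $ln+|ln-r|$, even or odd. The degrees of the iterates grow at most quadratically, and exactly quadratically if $p$ and $r$ are coprime. In particular, all members of the $\mathrm{dP_I}$ hierarchy and of its Bogoyavlenskii generalizations have zero algebraic entropy.
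\end{abstract}

\section{Introduction}

Our purpose is to identify all the discrete systems that Svinin \cite{sv} obtained by similarity reduction of the extended discrete KP (edKP) hierarchy. They are labelled by an invariant submanifold $\mathcal S_{n,r,l}$ and by the number $p\ge2$ of times. For $r=l=1$ and $p=2$, it was proved in \cite{sv} that the system is the dressing lattice of period $2n-1$ \cite{adler,vs}, and that the shift belongs to its symmetry group $\widetilde W(A^{(1)}_{2n-2})$ \cite{ny}. That paper ends with the expectation that the other submanifolds also give finite-dimensional systems with finitely generated symmetry groups.

Several neighbouring results are known. Affine Weyl group symmetry was established for similarity reductions of the reduced modified KP hierarchy \cite{noumi} and of Drinfeld--Sokolov hierarchies \cite{fs,lwz}. Aratyn, Gomes and Zimerman \cite{agz} related the self-similar second flow of a constrained KP hierarchy to the systems $A^{(1)}_{2M}$ and, in one further example, to $\mathrm{P_V}$. Recently Volterra and Bogoyavlenskii lattices were used to generate rational solutions of systems $A^{(1)}_{2M}$ \cite{aagl}. These two papers belong to the case $p=2$. As for algebraic entropy \cite{bv}, second order discrete Painlev\'e equations have at most quadratic degree growth \cite{tak}. In higher order this is not automatic: fourth order maps with two invariants can show cubic or exponential growth \cite{gjtv}. We know of no earlier proof of quadratic growth for the whole $\mathrm{dP_I}$ hierarchy of \cite{cj}.

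Here we confirm the expectation of \cite{sv} for all $n,r,l,p$ and non-resonant parameters, name the system and the group, and estimate the degrees. Some of our tools are borrowed. The spaces of wave functions follow Sato's theory \cite{ks,sw}. The Lax operators of our chains are the rational ones of Krichever \cite{kr}. Modifying a module at finitely many points is the method of discrete isomonodromy \cite{ab,bor}. The exchange of a direct and an inverse factor is the odd reflection of \cite{hmvy}. The prototypes of our tau polynomials are those of type $A$ Painlev\'e systems \cite{yam}.

Section~2 rewrites the discrete systems in terms of spaces of wave functions. Section~3 introduces the closed Darboux chains and their symmetries. Section~4 proves the equivalence (Theorems~\ref{t:main} and~\ref{t:vs}), and Section~5 proves finite dimensionality and the degree estimates (Theorems~\ref{t:up} and~\ref{t:low}). Section~6 applies this to the one-field equations.

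\section{Self-similar edKP hierarchy and its wave functions}

\subsection{The reduced system}

Fix $p\ge2$. Let $K$ be a field containing $\C(T)=\C(T_1,\dots,T_{p-1})$, with commuting derivations $\partial_j$ that extend $\partial/\partial T_j$. Meromorphic functions on a domain are an example. We write $\partial=\partial_1$ and $F'=\partial F$, and put
\[
T_p=\frac1p,\qquad \Omega=\sum_{j=1}^pT_j\xi^j,\qquad V(\xi)=\sum_{j=1}^pjT_j\xi^j .
\]
Let $\Lambda$ be the shift $i\mapsto i+1$, let $n\geq1$, and let
\[
Q=\Lambda+\sum_{k\ge1}x_k(i)\Lambda^{1-kn},\qquad Q^s=\sum_{k\ge0}x_k^{[s]}(i)\Lambda^{s-kn},\qquad x_k(i)\in K .
\]
The subscript $+$ denotes the part of an operator with non-negative powers. The similarity reduction of the $n$th subhierarchy is
\begin{equation}\label{lat}
\partial_jQ=[(Q^{jn})_+,Q]\quad(1\le j<p),\qquad [Q,M]=\frac Qn,\qquad M=V(Q^n)_++\frac in .
\end{equation}
Indeed, $[i,\Lambda^s]=-s\Lambda^s$, so the coefficient of $\Lambda^{1-kn}$ in the second equation is the self-similarity condition of \cite{sv} for the $k$th field. The restriction to $\mathcal S_{n,r,l}$, where $l\ge1$ and $r\neq0$, is
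\begin{equation}\label{red}
x_k^{[r]}=0\quad(k>l),\qquad x_l^{[r]}(i)\ne0\quad(i\in\Z).
\end{equation}
We put $c=ln-r$ and assume $c\ne0$, since for $c=0$ the system is inconsistent \cite{sv}.

\subsection{Admissible spaces}

Let $\mathcal H=K((\xi^{-1}))e^{\Omega}$ and $\theta=\xi\partial_\xi$. The degree of an element is its highest power of $\xi$. The commuting operators $\partial$ and $\theta$ raise the degree by $1$ and $p$ and keep the leading coefficient. Hence $\mathcal H$ has dimension $1$ over the pseudo-differential operators $K((\partial^{-1}))$, and dimension $p$ over $K((\theta^{-1}))$. Note that $\theta\xi=\xi(\theta+1)$.

Call a nonzero $K$-subspace $U\subset\mathcal H$ \emph{admissible} if it is stable under $\theta$ and all $\partial_j$, and its degrees are bounded below. Let $d(U)$ be the least degree. Subtracting leading terms shows that $U=K[\partial]\psi$ for a unique monic $\psi$ of degree $d(U)$, called the \emph{generator}, and that $U$ is free of rank $p$ over $K[\theta]$. For admissible $\tilde U\subset U$ we get $\dim U/\tilde U=d(\tilde U)-d(U)$. The eigenvalues of $\theta$ on this quotient are constants, since $\theta$ commutes with the $\partial_j$.

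Two admissible spaces are \emph{commensurable} if $g(\theta)U\subset \tilde U\subset g(\theta)^{-1}U$ for some nonzero $g\in\C[\theta]$. The \emph{localization} of $U$ at $\lambda\in\C$ is the union of the spaces $g(\theta)^{-1}U$ with $g\in\C[\theta]$, $g(\lambda)\neq0$. The quotient $g^{-1}U/gU$ is the direct sum of the generalized eigenspaces of $\theta$. These are its localizations, and each is stable under the $\partial_j$. This gives the following \emph{gluing rule}. Within a commensurability class, inclusions and quotients can be computed in the localizations. Moreover, one may replace finitely many localizations of $U$ by those of other spaces of the class, and the result belongs to a unique admissible space of the class.

\subsection{Solutions as sequences of admissible spaces}

\begin{proposition}\label{p:lat}
Solutions of \eqref{lat} correspond bijectively to sequences of admissible spaces $U_i$ with $d(U_i)=0$ and $\xi U_{i+n}\subset U_i$. Condition \eqref{red} is equivalent to
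\begin{equation}\label{incl}
\xi^lU_{i+c}\subset U_i,\qquad \xi^lU_{i+c}\not\subset\xi U_{i+n}\qquad(i\in\Z).
\end{equation}
\end{proposition}

\begin{proof}
Solve $QW=W\Lambda$ recursively for $W=1+\sum_{k\geq1} W_k(i)\Lambda^{-kn}$. The solution is unique up to a right factor $C(\Lambda^n)$ with $C\in1+\xi^{-1}K[[\xi^{-1}]]$. Put $M_0=V(\Lambda^n)+i/n$. The operator $W^{-1}MW-M_0$ has negative order and commutes with $\Lambda$, so it equals $g(\Lambda^n)$ with $g\in\xi^{-1}K[[\xi^{-1}]]$. The factor $C$ replaces $g$ by $g-\theta C/C$. So exactly one $W$ satisfies $MW=WM_0$.

In the same way $W^{-1}(\partial_j-(Q^{jn})_+)W=\partial_j-\Lambda^{jn}-g_j(\Lambda^n)$ with $g_j$ of negative degree. Hence
\[
[\partial_j-(Q^{jn})_+,M]=-W\,(\theta g_j)(\Lambda^n)\,W^{-1}.
\]
The left side has only non-negative powers of $\Lambda$ and the right side only negative ones, so $g_j=0$.

Put $\psi_i=(1+\sum W_k(i)\xi^{-k})e^\Omega$ and $\phi_i=\xi^{i/n}\psi_i$. Then
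\begin{equation}\label{lin}
Q\phi=\xi^{1/n}\phi,\qquad \partial_j\phi=(Q^{jn})_+\phi,\qquad \theta\phi=M\phi .
\end{equation}
So the span $U_i$ of the elements $\xi^k\psi_{i+kn}$, $k\ge0$, is admissible.

Conversely, the generators $\psi_i$ of given spaces $U_i$ define $W$ and $Q=W\Lambda W^{-1}$. Stability of the $U_i$ says that $(\partial_jW)W^{-1}+Q^{jn}$ and $WM_0W^{-1}$ contain no negative powers. They therefore equal $(Q^{jn})_+$ and $M$, and \eqref{lat} follows. Finally, $Q^r\phi=\xi^{r/n}\phi$ reads
\[
\xi^l\psi_{i+c}=\sum_{k\ge0}x^{[r]}_k(i+c)\,\xi^{l-k}\psi_{i+(l-k)n},
\]
which shows that \eqref{red} and \eqref{incl} are equivalent.
\end{proof}

These conditions link only sites that are congruent modulo $d=\gcd(n,r)$. The system therefore splits into $d$ independent copies of the one for $(n/d,r/d,l)$. From now on we assume $\gcd(n,r)=1$.

\section{Closed Darboux chains and their B\"acklund transformations}

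\subsection{Equations of a chain}

Let $(\epsilon_k)_{k\in\Z}$ be a sequence of signs of period $N\ge2$, with $a$ pluses and $b$ minuses per period and $r=a-b\ne0$. Put $(\lo,\hi)=(k-1,k)$ if $\epsilon_k=1$, and $(\lo,\hi)=(k,k-1)$ otherwise.

A \emph{chain of type $\epsilon$} is a sequence of admissible spaces $E_k$ such that $E_{k+N}=\xi^rE_k$, the space $E_{\hi}$ has codimension one in $E_{\lo}$, and $\theta$ acts on $E_{\lo}/E_{\hi}$ by a number $\mu_k\in\C$. The \emph{exponents} $\mu_k$ satisfy $\mu_{k+N}=\mu_k+r$. They are \emph{non-resonant} if they are all distinct, that is, if $\mu_1,\dots,\mu_N$ are distinct modulo $r\Z$. We identify chains that differ by a power of $\xi$, and normalize $d_k=d(E_k)$ by $d_0=0$.

The generators $\chi_k=\xi^{d_k}(1-h_k\xi^{-1}+\cdots)e^\Omega$ are related by
\[
\chi_k=D_k\chi_{k-1},\qquad D_k=(\partial-f_k)^{\epsilon_k},\qquad v_k:=\epsilon_kf_k=h_k-h_{k-1}.
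\]
Thus $v_{k+N}=v_k$ and $v_1+\dots+v_N=0$.

For any $v_k$ with these two properties, let $L_k=\partial+O(\partial^{-1})$ be the $r$th root of $D_{k+N}\cdots D_{k+1}$, and put
\[
B_{k,j}=(L_k^j)_+,\qquad H_k=\sum_{j=1}^pjT_jB_{k,j}+d_k .
\]
Let $G_{k,j}$ be the remainder of the right division of $B_{\lo,j}$ by $\partial-f_k$. Give $v_k^{(s)}$ the weight $s+1$ and the $T_j$ the weight $0$. Then $G_{k,j}$ is a homogeneous differential polynomial of weight $j$, and $G_{k,1}=f_k$. We have
\begin{equation}\label{Gid}
G_{k,j}'=(\partial-f_k)B_{\lo,j}-B_{\hi,j}(\partial-f_k)=\operatorname{res}L_{\hi}^j-\operatorname{res}L_{\lo}^j .
\end{equation}
The second equality follows from $L_kD_k=D_kL_{k-1}$, and the first then follows by taking remainders. Summing over a period gives $\sum_k\epsilon_kG_{k,j}=0$.

\begin{proposition}\label{p:chain}
Chains of type $\epsilon$ with exponents $\mu$ correspond bijectively to solutions of
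\begin{equation}\label{chain}
\partial_jf_k=G_{k,j}'\quad(1\le j<p),\qquad Z_k:=\sum_{j=1}^pjT_jG_{k,j}=\mu_k-d_{\lo}.
\end{equation}
The coefficients of $\chi_0$ are differential polynomials in $v$ over $\C[T]$.
\end{proposition}

\begin{proof}
In a chain $L_k\chi_k=\xi\chi_k$, by uniqueness of the root. Also
\begin{equation}\label{wave}
\partial_j\chi_k=B_{k,j}\chi_k,\qquad\theta\chi_k=H_k\chi_k,
\end{equation}
because the differences lie in $E_k$ and have degree less than $d_k$. So $\partial_j$ and $\theta$ multiply the class of $\chi_{\lo}$ in $E_{\lo}/E_{\hi}$ by $G_{k,j}$ and $Z_k+d_{\lo}$. Since $[\partial,\partial_j]=0$, we get \eqref{chain}.

Conversely, by \eqref{Gid}, the equations $\partial_jf_k=G'_{k,j}$ and $Z_k'=0$ mean
\begin{equation}\label{inter}
\partial_jD_k=B_{k,j}D_k-D_kB_{k-1,j},\qquad H_kD_k=D_kH_{k-1}.
\end{equation}
Going round a period and taking the root gives $\partial_jL_0=[B_{0,j},L_0]$ and $[L_0,H_0]=L_0$.

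Identify $\sum u_sL_0^s$ with $\sum u_s\xi^s$. Then $B_{0,j}$ and $H_0$ become $\xi^j+g_j$ and $V+g$, with $g_j$ and $g$ of negative degree. The maps $X\mapsto\partial_jX+XB_{0,j}$ and $X\mapsto XH_0$ become $\partial_j+\xi^j+g_j$ and $\theta+V+g$. Their commutator sends $1$ to a differential operator, which corresponds to $\partial_jg-\theta g_j$. This has negative degree, so it vanishes. Hence there is $S\in\xi^{-1}K[[\xi^{-1}]]$ with $\theta S=g$ and $\partial_jS=g_j$.

Put $\chi_0=e^{\Omega+S}$. The map $\sum u_sL_0^s\mapsto\sum u_s\xi^s\chi_0$ is continuous and commutes with left multiplication by $K$ and $\partial$, so it is $X\mapsto X\chi_0$. Thus $L_0\chi_0=\xi\chi_0$, and \eqref{wave} holds for $k=0$. By \eqref{inter} it holds for all $\chi_k=D_k\chi_{k-1}$, and the spaces $K[\partial]\chi_k$ form a chain. It is unique, because $\theta\chi_0=(V+g)\chi_0$ determines $\chi_0$.
\end{proof}

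By \eqref{inter}, system \eqref{chain} describes $a$ direct and $b$ inverse Darboux transformations that take the $p$th order operator $H_0$ to $H_0+r$. The exponents obey
\begin{equation}\label{fuchs}
\sum_{k=1}^N\epsilon_k(\mu_k-d_{\lo})=0 .
\end{equation}
As $r\ne0$, this fixes a common additive constant and leaves their differences free. For $b=0$ we have the self-similar $N$-reduced modified KP hierarchy considered in \cite{noumi}.

\subsection{Existence of solutions and polynomial form}

\begin{proposition}\label{p:poly}
System \eqref{chain} has solutions, in a suitable field $K$, for all $\mu$ satisfying \eqref{fuchs}. If $\gcd(p,r)=1$, it is a compatible polynomial system of order $(p-1)(N-1)$: it defines commuting derivations $\partial_j$ of the polynomial ring
\[
\mathcal A=\C[T]\bigl[v_k^{(s)}:\ 1\le k<N,\ 0\le s\le p-2\bigr],
\]
and $\partial$ raises the weight by at most one.
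\end{proposition}

\begin{proof}
Let $\delta_j$ be the evolutionary derivation with $\delta_jf_k=G'_{k,j}$. As above, $\delta_jL_k=[B_{k,j},L_k]$. The Zakharov--Shabat identities $\delta_iB_{k,j}-\delta_jB_{k,i}=[B_{k,i},B_{k,j}]$ then give $[\delta_i,\delta_j]D_k=0$. So the $\delta_j$ commute and $\delta_iG_{k,j}=\delta_jG_{k,i}$. With Euler's identity this yields
\begin{equation}\label{comp}
\Bigl(\frac{\partial}{\partial T_i}+\delta_i\Bigr)Z_k=iG_{k,i}+\sum_jjT_j\delta_jG_{k,i}=\sum_{m<N,\,s}\frac{\partial G_{k,i}}{\partial f_m^{(s)}}\,Z_m^{(s+1)} .
\end{equation}
Thus the flows preserve the equations $Z_k=\mu_k-d_{\lo}$.

Since $Z_k=T_1f_k+\sum_{j\geq2}jT_jG_{k,j}$, iteration gives a unique solution of these equations in $T_1^{-1}\C[T_2,\dots,T_{p-1}][[T_1^{-1}]]$. By \eqref{comp}, $\partial f_k/\partial T_j$ and $G'_{k,j}$ solve the same linearized equations, whose solution is unique for the same reason. So all of \eqref{chain} holds.

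Now let $\gcd(p,r)=1$. By weight, derivatives of order $p-1$ enter $Z_k$ only through the linear part of $G_{k,p}$. It suffices to show that these linear parts define an injective map of the hyperplane $\sum v_k=0$. Suppose that they vanish for $v_k=\eta\lambda_ke^{T_1}$, where $\eta^2=0$ and $\lambda_k\in\C$. Write $L_k=\partial+\eta e^{T_1}u_k(\partial)$ with $u_k\in z^{-1}\C[[z^{-1}]]$. For all $j\in\Z$,
\[
L_k^j=\partial^j+\eta e^{T_1}(\Delta_ju_k)(\partial),\qquad \Delta_j(z)=(z+1)^j-z^j .
\]
The product formula for $L_k^r$ shows that $\Delta_ru_k$ is rational, with finite poles only at $0$ and $-1$. Our assumption gives $\delta_pL_k=0$. So the negative part of $L_k^p$ commutes with $L_k$ and must vanish, and $\Delta_pu_k$ is a polynomial.

But $\Delta_p$ does not vanish at $0$ or $-1$. It has no zero in common with $\Delta_r$, since $(z+1)/z\neq1$ cannot be both a $p$th and an $r$th root of unity. So $u_k$ has no poles and $u_k=0$. Then $D_k$ commutes with $\partial$, and $\lambda_k=0$.
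\end{proof}

For $\gcd(p,r)=1$, we call the tautological solution in the fraction field of $\mathcal A$ the \emph{general solution}.

\subsection{Action of affine Weyl groups}

Let $\widetilde S_N$ be the group of bijections $w$ of $\Z$ with $w(k+N)=w(k)+N$. It is generated by $\pi:k\mapsto k+1$ and the periodic transpositions $s_k=(k,k+1)$. Its quotient by $\langle\pi^N\rangle$ is $\widetilde W(A^{(1)}_{N-1})$.

Take a non-resonant chain. The localization of $E_j$ at $\mu_k$ has one value for $j<k$ and another for $j\ge k$. At points that are not exponents it does not depend on $j$. Let $I\subset\Z$ differ from $\Z_{\le0}$ by a finite set. Define $E(I)$ by gluing: at $\mu_k$ take the localization of $E_k$ if $k\in I$, and that of $E_{k-1}$ if $k\notin I$. Elsewhere take that of $E_0$.

\begin{theorem}\label{t:group}
For $w\in\widetilde S_N$, the spaces $E^w_j=E(w\Z_{\le j})$ form a chain of type $\epsilon\circ w$ with exponents $\mu\circ w$, up to normalization. One has $(E^w)^{w'}=E^{ww'}$. In particular, the group
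\[
\mathcal G_{a,b}=(\widetilde S_a\times\widetilde S_b)/\langle\pi^N\rangle\cong\Z^{N-1}\rtimes(S_a\times S_b)
\]
acts faithfully on the non-resonant solutions of \eqref{chain} of type $\epsilon$.
\end{theorem}

\begin{proof}
By the gluing rule, $E(I+N)=\xi^rE(I)$, and adding an element $k$ to $I$ is a step of sign $\epsilon_k$ and exponent $\mu_k$. So $E^w$ is a chain. Comparing localizations gives $E^w(I)=E(wI)$, which is the composition law. The stabilizer of $\epsilon$ is $\widetilde S_a\times\widetilde S_b$, and $\pi^N$ multiplies the chain by $\xi^r$. Only the powers of $\pi^N$ preserve all differences of generic exponents, and chains with such exponents exist by Proposition~\ref{p:poly}.
\end{proof}

For $a,b\geq2$ this group contains $W(A_{a-1}^{(1)})\times W(A_{b-1}^{(1)})$.

We now compute the generators. The element $\pi$ shifts the indices. The element $s_k$ changes only $E_k$ within a period, and we claim that
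\begin{equation}\label{refl}
\tilde v_k=v_{k+1}+\frac{\varphi_k'}{\varphi_k},\qquad \tilde v_{k+1}=v_k-\frac{\varphi_k'}{\varphi_k},\qquad\tilde\varphi_k=\varphi_k,
\end{equation}
with a differential polynomial $\varphi_k$ defined below.

\emph{Opposite signs.} Put $\varphi_k=v_k+v_{k+1}$. If $\varphi_k=0$, then $D_{k+1}D_k=1$, so $Z_k=Z_{k+1}$. Hence $\mu_{k+1}-\mu_k=Z_{k+1}-Z_k$ lies in the differential ideal generated by $\varphi_k$, and $\varphi_k\ne0$. For the signs $(+,-)$, the equality $D_{k+1}D_k=\tilde D_{k+1}\tilde D_k$ reads
\[
(\partial-f_k)(\partial-\tilde f_k)=(\partial-f_{k+1})(\partial-\tilde f_{k+1}).
\]
It gives $\tilde f_{k+1}-\tilde f_k=\varphi_k$ and $\varphi_k'=\varphi_k(f_{k+1}-\tilde f_k)$, which is \eqref{refl}. Since \eqref{refl} is an involution, it also holds for $(-,+)$.

\emph{Equal signs.} For $(+,+)$ define $\varphi_k$, of weight at most $p-1$, by the division
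\[
H_{k-1}=(Z_k+d_{k-1})+\varphi_k(\partial-f_k)+X(\partial-f_{k+1})(\partial-f_k).
\]
Modulo $E_{k+1}$ we have
\[
\theta\chi_{k-1}=\mu_k\chi_{k-1}+\varphi_k\chi_k,\quad \theta\chi_k=\mu_{k+1}\chi_k,\quad
\partial\chi_{k-1}=f_k\chi_{k-1}+\chi_k,\quad\partial\chi_k=f_{k+1}\chi_k .
\]
The relation $[\partial,\theta]=0$ gives
\begin{equation}\label{phi}
\varphi_k'=(f_k-f_{k+1})\varphi_k+\mu_{k+1}-\mu_k .
\end{equation}
The new generator is the eigenvector $\tilde\chi_k=\chi_k+(\mu_k-\mu_{k+1})\varphi_k^{-1}\chi_{k-1}$, and \eqref{refl} follows. For $(-,-)$, read the three spaces in the opposite order.

In both cases we have also shown:
\begin{itemize}
\item[$(*)$] $\mu_{k+1}-\mu_k$ is a linear combination of $\varphi_k,\varphi_k',\dots$ whose coefficients are differential polynomials in $v$ over $\C[T]$.
\end{itemize}

\section{Equivalence of the discrete systems to closed Darboux chains}

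\subsection{Arbitrary submanifold and number of times}

Given a solution of \eqref{lat}, \eqref{red}, put
\[
F_{s,t}=\xi^{s+lt}U_{sn+tc},\qquad (s,t)\in\Z^2 .
\]
The space $F_{s,t}$ contains $F_{s+1,t}$ with codimension $1$ and $F_{s,t+1}$ with codimension $l$. Also $F_{s-c,t+n}=\xi^rF_{s,t}$.

Consider the path from $(0,0)$ to $(0,n)$ and then to $(-c,n)$. On the quotients along it $\theta$ has
\[
N=ln+|ln-r|
\]
eigenvalues, which we call the exponents of the solution. The solution is \emph{non-resonant} if they are complex numbers, distinct modulo $r\Z$. A \emph{marking} is an ordering of the $l$ exponents on each of the first $n$ edges. The eigenlines of $\theta$ are stable under the $\partial_j$, so a marking refines the path to a chain. Its type is
\begin{equation}\label{type}
\epsilon_1=\dots=\epsilon_{ln}=1,\qquad\epsilon_{ln+1}=\dots=\epsilon_N=-\sigma,\qquad\sigma=\operatorname{sgn}c .
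\end{equation}

Let $\Sigma_1=\{1,\dots,ln\}+N\Z$ and $\Sigma_2=\Z\setminus\Sigma_1$. Let $\pi_j\in\widetilde S_N$ send each element of $\Sigma_j$ to the next element of $\Sigma_j$ and fix the other integers.

\begin{theorem}\label{t:main}
This construction is a bijection between marked non-resonant solutions of \eqref{lat}, \eqref{red} and non-resonant solutions of \eqref{chain} of type \eqref{type}. The $x_k(i)$ and the $v_k^{(s)}$ generate the same field $K_0$ over $\C(T)$. The discrete system therefore has the group of B\"acklund transformations
\[
\mathcal G_{ln,\,ln-r}\quad\text{if } r<ln,\qquad\qquad \widetilde W(A^{(1)}_{r-1})\quad\text{if } r>ln .
\]
The shift $i\mapsto i+1$ is the element
\[
\tau=\pi_1^{\,lt_0}\pi_2^{-\sigma s_0},\qquad\text{where } s_0n+t_0c=1 .
\]
\end{theorem}

\begin{proof}
Given a chain, put $I_{s,t}=\pi_1^{lt}\pi_2^{-\sigma s}\Z_{\le0}$ and $\hat F_{s,t}=E(I_{s,t})$. Increasing $s$ or $t$ by one gives a subspace of codimension $1$ or $l$. These two steps involve different exponents, so $\hat F_{s,t+1}\not\subset\hat F_{s+1,t}$. Since $\pi_1^{ln}\pi_2^{|c|}=\pi^N$, we have $\hat F_{s-c,t+n}=\xi^r\hat F_{s,t}$. As $\gcd(n,c)=1$, the formula $U_{sn+tc}=\xi^{-s-lt}\hat F_{s,t}$ defines a sequence as in Proposition~\ref{p:lat} that satisfies \eqref{incl}. With the evident marking, its chain is the given one.

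Now start from a marked solution. We must show that $F=\hat F$. By \eqref{incl} and a count of codimensions,
\[
F_{s+1,t}+F_{s,t+1}=F_{s,t},\qquad F_{s+1,t}\cap F_{s,t+1}=F_{s+1,t+1}.
\]
So opposite sides of a unit square carry isomorphic quotients. The spectrum of $\theta$ is therefore the same on all edges that cross a given horizontal or vertical strip.

The periodic extension of our path crosses every strip exactly once. By non-resonance, a given $\lambda$ occurs in at most one strip. The localization of $F_{s,t}$ at $\lambda$ is constant on each side of that strip, so it is determined by the path. The same holds for $\hat F$, and the two families agree on the path. Hence $F=\hat F$.

Both constructions can be carried out over the differential field generated by their data, which gives the statement on $K_0$. The groups come from Theorem~\ref{t:group}. Finally, up to a power of $\xi$, the shift replaces $F_{s,t}$ by $F_{s+s_0,t+t_0}=E(\tau I_{s,t})=E^\tau(I_{s,t})$.
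\end{proof}

The chain depends only on $p$, $r$ and the product $ln$. If $\gcd(ln,r)=1$, the formula for $\tau$ shows that the shift on $\mathcal S_{n,r,l}$ is the $l$th power of the shift on $\mathcal S_{ln,r,1}$.

\subsection{Veselov--Shabat lattices of even and odd period}

For $p=2$ the distinction between direct and inverse steps disappears, and the group becomes larger.

\begin{theorem}\label{t:vs}
Let $p=2$, let $\mu$ satisfy \eqref{fuchs}, and put $T=T_1$ and $\rho_k=v_k+\epsilon_kT/2$. For every type $\epsilon$, system \eqref{chain} is equivalent to
\begin{equation}\label{vs}
\rho_k'+\rho_{k+1}'=\rho_k^2-\rho_{k+1}^2+\mu_{k+1}-\mu_k,\qquad\rho_{k+N}=\rho_k,\qquad\sum_{k=1}^N\rho_k=\frac{rT}2 .
\end{equation}
Hence the non-resonant reduction on $\mathcal S_{n,r,l}$ is the Veselov--Shabat lattice of period $N=ln+|ln-r|$, and the whole group $\widetilde W(A^{(1)}_{N-1})$ acts on its marked solutions.
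\end{theorem}

\begin{proof}
By \eqref{chain} and \eqref{inter}, $H_{\lo}-\mu_k=(\partial+T+f_k)(\partial-f_k)$, and $H_{\hi}-\mu_k$ is the product in the other order. With $\nabla=\partial+T/2$ this says, for either sign,
\begin{equation}\label{fact}
H_{k-1}=(\nabla+\rho_k)(\nabla-\rho_k)+\mu_k,\qquad H_k=(\nabla-\rho_k)(\nabla+\rho_k)+\mu_k .
\end{equation}
Equating the two expressions for $H_k$ gives \eqref{vs}.

Conversely, a solution of \eqref{vs} defines operators $\hat H_k$ by \eqref{fact}. They are intertwined by the $D_k$, so $[L_k,\hat H_k]=L_k$. The term of order zero in this equation shows that $\hat H_k-H_k$ is a constant. Then every $Z_k$ is constant. So the $H_k$ are intertwined too, and $\hat H_k-H_k$ does not depend on $k$. It is zero by \eqref{fuchs}, which proves \eqref{chain}.

In all cases $\varphi_k=\pm(\rho_k+\rho_{k+1})$. Thus \eqref{refl} becomes the transformation of \cite{adler,ny}, which does not involve $\epsilon$.
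\end{proof}

The period has the parity of $r$, and every $N\geq2$ occurs. For example, $\mathcal S_{3,2,1}$ gives period $4$, which is $\mathrm{P_V}$ \cite{adler}.

\section{Growth of degrees}

\subsection{Finite dimensionality and the upper bound}

Fix a finite set of generators of a field over $\C(T)$. Let $\deg F$ be the least $d$ such that $F$ is a quotient of polynomials of degree at most $d$ in them. Another choice of generators changes $\deg$ by a bounded factor.

For $m\in\Z^N$ put $I_m=\{k+jN:1\le k\le N,\ j<m_k\}$ and $E(m)=E(I_m)$. Let $\chi(m)=\xi^{d}(1-h(m)\xi^{-1}+\cdots)e^\Omega$ be its generator. Up to a power of $\xi$ we have $\psi_i=\chi(m(i))$, where $I_{m(i)}=\tau^i\Z_{\le0}$. The formula for $\tau$ gives
\begin{equation}\label{mi}
m_k(i)=\frac{it_0}{n}+O(1)\quad(k\in\Sigma_1),\qquad m_k(i)=\frac{it_0}{n}-\frac{i}{nc}+O(1)\quad(k\in\Sigma_2).
\end{equation}

\begin{theorem}\label{t:up}
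Put $q=r+pN$. For every non-resonant solution of \eqref{lat}, \eqref{red}, the field $K_0$ is generated over $\C(T)$ by at most $p(p+q)$ elements. For each $k$ one has $\deg x_k(i)=O(i^2)$.
\end{theorem}

\begin{proof}
Put $g_J=\prod_{k=1}^{JN}(\theta-\mu_k)$ and $Y=g_1\xi^r$, so that $Y^J=g_J\xi^{rJ}$. Since $(\theta-\mu_k)E_k\subset E_{k-1}$, the operator $Y$ preserves $E_0$. It raises the degree in $\xi$ by $q>0$. For $s\geq0$ let $e_s=(\xi^s+O(\xi^{-1}))e^\Omega\in E_0$, and put $e=(e_0,\dots,e_{p-1})^{\mathsf T}$. Then
\begin{equation}\label{mat}
Ye=A(\theta)e,
\end{equation}
where the polynomial matrix $A$ has at most $p(p+q)$ nonzero coefficients. Let $K_1\subset K_0$ be the field that they generate over $\C(T)$.

\emph{Step 1: $K_1=K_0$.} Let $\tilde e\in\mathcal H^p$ be another solution of \eqref{mat}. The $K((\theta^{-1}))$-linear map with $e\mapsto\tilde e$ is continuous and commutes with $Y$, hence with $\xi^r$. By Galois theory for $K((\xi^{-1}))$ over $K((\xi^{-|r|}))$, it has the form
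\[
u(\xi)e^\Omega\mapsto\sum_{\zeta^r=1}b_\zeta(\xi)u(\zeta\xi)e^\Omega .
\]
Commutation with $\theta$ gives $\theta b_\zeta+(V(\xi)-V(\zeta\xi))b_\zeta=0$. For $\zeta\ne1$ the bracket has positive degree, since $T_1\neq0$. So $b_\zeta=0$ for $\zeta\neq1$, and $\tilde e=b_1e$ with $b_1\in K$.

Apply a $K_1$-linear projection $K\to K_1$ to the coefficients of $e$. The result solves \eqref{mat} and is monic, so it equals $e$. Hence all $e_s$ have coefficients in $K_1$, and by \eqref{mat} these coefficients generate $K_1$. The element $\partial_je_s\in E_0$ has the same non-negative part as $\xi^je_s$, so its coefficients lie in $K_1$ too. Thus $K_1$ is a differential field over which $E_0$ is defined. The spaces $E_1,\dots,E_{N-1}$ are glued from $E_0$ and $\xi^rE_0$, so $K_0=K_1$.

\emph{Step 2: the estimate.} Adding a multiple of $(1,\dots,1)$ to $m$, assume $0\le m_k\le J$. Then $g_J\chi(m)=P(\theta)e$, where the row of polynomials $P$ has $O(J)$ coefficients.

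For $1\le k\le JN$, the localization of $E(m)$ at $\mu_k$ is that of $E_0$ if $k\notin I_m$, and that of $\xi^{rJ}E_0$ if $k\in I_m$. Also $Y^Je=A_Je$ with $A_J=A(\theta-(J-1)r)\cdots A(\theta)$. So the condition $g_J^{-1}Pe\in E(m)$ means
\[
P(\mu_k)=0\quad(k\notin I_m),\qquad PA_J^{-1}\ \text{is regular at }\mu_k\quad(k\in I_m),
\]
for these $k$. The determinant of $A_J$ vanishes at $\mu_k$ to the order $p+\epsilon_k$. So the second condition says that $P\operatorname{adj}A_J$ vanishes there to this order.

These are linear equations for $P$. Their coefficients are polynomials of degree at most $(p-1)J$ in the coefficients of $A$. With the degree of $\chi(m)$ prescribed, they determine $P$ up to a factor. By Cramer's rule, the coefficients of the normalized $P$ have degree $O(J^2)$.

The $s$th coefficient of $\chi(m)=g_J^{-1}Pe$ is bilinear over $\C[T]$ in the top $s+1$ coefficients of $P$ and of the entries of $e$. So for fixed $s$ it has degree $O(J^2)$. For $m=m(i)$ we can take $J=O(|i|)$, by \eqref{mi}. Finally, $QW=W\Lambda$ expresses $x_k(i)$ as a fixed polynomial in the first $k$ coefficients of the $\psi_j$ with $|j-i|\le kn$.
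\end{proof}

\subsection{Tau polynomials and the lower bound}

Put $\kappa_{jk}=p-1$ if $\epsilon_j=\epsilon_k$ and $\kappa_{jk}=1$ otherwise, and let
\[
\omega(m)=\frac12\sum_{1\le j<k\le N}\kappa_{jk}(m_j-m_k)(m_j-m_k-1).
\]
Let $\wt$ denote the highest weight in an element of $\mathcal A$, extended to fractions by subtraction.

\begin{theorem}\label{t:low}
Let $\gcd(p,r)=1$, and take the general solution with non-resonant exponents. For every $m\in\Z^N$ there is a polynomial $\Phi_m\in\mathcal A$ with
\begin{equation}\label{tau}
h(m)=h(0)+\sum_{k=1}^Nm_kv_k+\frac{\Phi_m'}{\Phi_m},\qquad\wt\Phi_m=\omega(m).
\end{equation}
Its irreducible factors have multiplicity at most $(pq)^2$. For the corresponding discrete system there are $C_1,C_2>0$ such that, for large $|i|$,
\[
C_1i^2\le\max\{\deg x_k(j):\ k\le2,\ |j-i|<n\}\le C_2i^2 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the weight is invariant.} The transformations \eqref{refl} are rational involutions. So the coordinates of each chain $E^w$ generate a polynomial ring with the same fraction field $K$, and define a weight on $K$. We claim that all these weights coincide.

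This is clear for $\pi$. For $s_k$, denote the new ring and weight by tildes. Since $\wt F'\le\wt F+1$ on $K$, formula \eqref{refl} gives $\wt\le\widetilde{\wt}$ on $\tilde{\mathcal A}$. By symmetry $\widetilde{\wt}\le\wt$ on $\mathcal A$. So the weights agree on $\mathcal A\cap\tilde{\mathcal A}$. This ring contains $\varphi_k$, and it contains $\varphi_k^jF$ for any $F\in\mathcal A$ and large $j$. The claim follows.

Next, $\wt\varphi_k=\kappa_{k,k+1}$. For opposite signs $\varphi_k$ is a nonzero linear form. For equal signs, suppose that $\wt\varphi_k\le p-2$. Then $\varphi_k$ and $\varphi_k'$ contain no derivatives of order $p-1$, so as elements of $\mathcal A$ they do not depend on $\mu$. This contradicts \eqref{phi}.

\emph{Step 2: construction of $\Phi_m$.} For the members of the initial chain take $\Phi_m=1$. Let $\mathbf e_j$ be the unit vectors. A reflection replaces a member $m+\mathbf e_j$, lying between $m$ and $m+\mathbf e_j+\mathbf e_k$, by $m+\mathbf e_k$. If $\varphi$ is the function attached to this reflection, put
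\[
\Phi_{m+\mathbf e_k}=\varphi\,\frac{\Phi_m\Phi_{m+\mathbf e_j+\mathbf e_k}}{\Phi_{m+\mathbf e_j}} .
\]
The first formula of \eqref{tau} persists by \eqref{refl}. The second persists by Step~1 and the identity
\[
\omega(m+\mathbf e_j)+\omega(m+\mathbf e_k)-\omega(m)-\omega(m+\mathbf e_j+\mathbf e_k)=\kappa_{jk}.
\]
Every $m$ is reached in this way; fix one route for each. We obtain $\Phi_m\in K$ satisfying \eqref{tau}. It is a product of integer powers of functions $\varphi_k$ of chains $E^w$.

\emph{Step 3: $\Phi_m$ is a polynomial.} Let $R\in\mathcal A$ be irreducible, with local ring $\mathcal O$ and residue field $\Bbbk$. Suppose that $\Phi_m$ has order $\nu\ne0$ along $R$.

If $R$ divides $R'$, the maximal ideal of $\mathcal O$ is stable under $\partial$. Then, for any chain $E^w$ whose $v_k$ lie in $\mathcal O$, each $\varphi_k$ is a unit by $(*)$. By \eqref{refl} and induction this applies to all $w$, and $\nu=0$. So $R$ does not divide $R'$.

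The Taylor map $F\mapsto\sum_s(F^{(s)}\bmod R)\,y^s/s!$ therefore embeds $\mathcal O$ in $\Bbbk[[y]]$. It sends $\partial$ to $d/dy$ and $R$ to a series of order one. Since $h(0)\in\mathcal A$, we have $h(m)=\nu/y+O(1)$.

Assume $0\le m_k\le J$ and put $g=g_J$. Then $g^2E_0\subset gE(m)\subset E_0$. Hence $g\chi(m)=\Gamma\chi_0$, where $\Gamma$ is a monic differential operator, of order $s$ say, that divides $g(H_0)^2$ on the right. The latter is monic with coefficients in $\Bbbk[[y]]$. So $\Gamma$ has a fundamental system of solutions in $\Bbbk[[y]]$.

Let $\mathcal N$ be the set of the $s$ orders of vanishing of these solutions. Their Wronskian has order $\sum_{j\in\mathcal N}j-\binom s2$. Comparing the second coefficients in $g\chi(m)=\Gamma\chi_0$ shows that $h(m)$ differs from its logarithmic derivative by a regular series. Thus
\begin{equation}\label{nu}
\nu=\sum_{j\in\mathcal N}j-\binom s2=\#\{(j,j'):\ j\in\mathcal N,\ j'\notin\mathcal N,\ 0\le j'<j\}\ge0 .
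\end{equation}
So $\Phi_m\in\mathcal A$.

\emph{Step 4: the multiplicities are bounded.} Consider monic operators $\sum_{j\geq0} b_j\partial^{d-j}$ with $b_j\in y^{-j}\Bbbk[[y]]$. They form a group. Keeping only the term $y^{-j}$ of each $b_j$ is a homomorphism, which we denote by a bar. By the Wronskian formula, $\Gamma$ belongs to this group, and the kernel of $\bar\Gamma$ is spanned by the $y^j$ with $j\in\mathcal N$.

The space $E(m)$ is preserved by $\theta$, and by the operator $Y$ of a chain that starts at $E(m)$. Let $X$ be either of them. It raises the degree by $d=p$ or $d=q$, and $X\chi(m)=X_1\chi(m)$ for a differential operator $X_1$. Write
\[
\chi_0=P_0e^\Omega,\qquad ge^\Omega=P_1e^\Omega,\qquad Xe^\Omega=P_2e^\Omega,
\]
with monic pseudo-differential operators $P_0,P_1,P_2$ over $\Bbbk[[y]]$. Pseudo-differential operators commute with $\theta$ and $\xi$. So $\chi(m)=\Gamma P_0P_1^{-1}e^\Omega$, and
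\[
X_1=\Gamma\,(P_0P_1^{-1}P_2P_1P_0^{-1})\,\Gamma^{-1}.
\]
Hence $\bar X_1\bar\Gamma=\bar\Gamma\partial^d$, and $\partial^d$ preserves the kernel of $\bar\Gamma$.

It follows that the complement of $\mathcal N$ in $\Z_{\geq0}$ is stable under adding the coprime numbers $p$ and $q$. If $j_0$ is its least element, it contains all integers from $j_0+pq$ on. By \eqref{nu}, $\nu\le(pq)^2$.

\emph{Step 5: the lower bound.} By Step~3, $h(m)'$ has a double pole along every irreducible factor of $\Phi_m$. By Step~4, its denominator has weight at least $\omega(m)/(pq)^2$. In the coordinates of $\mathcal A$, therefore,
\[
\deg h(m)'\ge\frac{\omega(m)}{(p-1)(pq)^2}.
\]
By \eqref{mi}, $\omega(m(i))=\kappa_{1N}\,l\,i^2/(2n|c|)+O(|i|)$. The equation $\partial W=((Q^n)_+-Q^n)W$ gives $h(m(i))'=x_2^{[n]}(i)$. This is a fixed polynomial in the $x_1(j)$ and $x_2(j)$ with $|j-i|<n$, and the lower bound follows. The upper bound is Theorem~\ref{t:up}.
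\end{proof}

\section{One-field equations and the $\mathrm{dP_I}$ hierarchy}

Let $r=l=1$, $n\ge2$ and $x_i=x_1(i)$. The hierarchy of \cite{sv} is
\begin{equation}\label{one}
x_i\sum_{j=1}^pjT_j\,x_{j-1}^{[jn-1]}(i+1-n)=\alpha_i,\qquad 1+\sum_{s=1}^{n-1}(\alpha_{i+s}-\alpha_{i-s})=0 .
\end{equation}
For $n=2$ it is the $\mathrm{dP_I}$ hierarchy. Expand the powers of $Q=\Lambda+x\Lambda^{1-n}$. Each extreme variable $x_{i\pm(p-1)(n-1)}$ occurs in exactly one monomial, and linearly: all the factors $\Lambda$ must come first, or all last. So \eqref{one} is a birational recurrence of order $2(p-1)(n-1)$. Put
\[
\beta_i=\alpha_i+\dots+\alpha_{i+n-2},\qquad\gamma_i=\alpha_i+\dots+\alpha_{i+n-1}.
\]

\begin{theorem}\label{t:one}
Let $n,p\geq2$, and let $\beta_0,\dots,\beta_{n-1},\gamma_0,\dots,\gamma_{n-2}$ be distinct modulo $\Z$. Then \eqref{one} is birationally equivalent to iteration of the element $\tau=(\pi_1\pi_2)^{-1}$ of $\mathcal G_{n,n-1}$ on the polynomial system \eqref{chain}. In terms of the initial values, over $\C(T)$, the quantity $\max_{|j-i|<n}\deg x_j$ lies between two positive multiples of $i^2$ for large $|i|$.

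For arbitrary complex values of the $T_j$ and of the $\alpha_i$ allowed in \eqref{one}, one has $\deg x_i=O(i^2)$. In particular, the algebraic entropy is zero.
\end{theorem}

\begin{proof}
Take a solution of \eqref{lat}, \eqref{red}. Let $\hat\beta_i$ and $\hat\gamma_i$ be the eigenvalues of $\theta$ on $U_i/\xi U_{i+n-1}$ and $U_i/\xi U_{i+n}$. Write $\sum_jjT_jQ^{jn-1}=\sum_kX_k\Lambda^{kn-1}$. Then
\[
V(Q^n)_+=X_0+\sum_{k\ge1}X_k\Lambda^{kn-1}Q .
\]
By \eqref{lin}, $\hat\beta_i=X_0(i)$ and $\hat\gamma_i=X_0(i)+X_1(i)x_{i+n-1}$. So the first equation of \eqref{one} holds with $\alpha_{i+n-1}=\hat\gamma_i-\hat\beta_i$. The strip property in the proof of Theorem~\ref{t:main} gives $\hat\beta_{i+n}=\hat\beta_i-1$ and $\hat\gamma_{i+n-1}=\hat\gamma_i-1$. Up to order and fixed integer shifts, the exponents are $\hat\beta_0,\dots,\hat\beta_{n-1},\hat\gamma_0,\dots,\hat\gamma_{n-2}$.

By the constraint in \eqref{one}, $\beta_i$ and $\gamma_i$ obey the same two recurrences. After adding a common constant to meet \eqref{fuchs}, they prescribe non-resonant exponents. The general solution with these exponents satisfies \eqref{one} with the given $\alpha_i$.

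By the recurrence, its field $K_0$ is generated by $2(p-1)(n-1)$ consecutive $x_i$. This number equals the transcendence degree $(p-1)(N-1)$, so these $x_i$ are birational coordinates. Theorem~\ref{t:main}, with $s_0=1$ and $t_0=-1$, and Theorem~\ref{t:low} give the first part.

The relation $\alpha_{i+n-1}=\gamma_i-\beta_i$ shows that the differences of the $2n-1$ numbers in the hypothesis are affine coordinates on the $(2n-2)$-dimensional space of sequences $\alpha$. So the hypothesis holds when the parameters are algebraically independent over $\mathbb Q$. The recurrence is defined over $\mathbb Q$ and stays birational for all parameter values. Specialization cannot raise degrees, which gives the second part.
\end{proof}

If the steps are reordered so that the signs alternate, $\pi_1\pi_2$ becomes $s_1\pi^2$. For $p=2$ this recovers the result of \cite{sv}, where the chain is numbered in the opposite direction.

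\section{Conclusion}

Every non-resonant similarity reduction of the edKP hierarchy on $\mathcal S_{n,r,l}$ is a finite-dimensional closed Darboux chain, or splits into several independent ones. Its shift belongs to a finitely generated group of B\"acklund transformations and has at most quadratic degree growth. This answers the question left in \cite{sv}, and extends the equivalence found there from $r=l=1$, $p=2$ to all $n,r,l,p$.

Two restrictions remain. The polynomial form, the exact order and the lower degree bound are proved only for $\gcd(p,r)=1$, which includes all the one-field hierarchies \eqref{one}. Resonant exponents are covered only by the last part of Theorem~\ref{t:one}. For them a function $\varphi_k$ may vanish identically on a particular solution, so a B\"acklund transformation need not be defined there.

\begin{thebibliography}{99}
\footnotesize

\bibitem{aagl} Adans Y.F., Aratyn H., Gomes J.F., Lobo G.V., Volterra--Bogoyavlensky lattices and solutions of $A_{2n}^{(1)}$ invariant Painlev\'e equations, arXiv:2606.13413.

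\bibitem{adler} Adler V.E., Nonlinear chains and Painlev\'e equations, {\it Phys.~D}, 1994, V.73, 335--351.

\bibitem{agz} Aratyn H., Gomes J.F., Zimerman A.H., Integrable origins of higher order Painlev\'e equations, arXiv:1010.5725.

\bibitem{ab} Arinkin D., Borodin A., Moduli spaces of d-connections and difference Painlev\'e equations, {\it Duke Math.~J.}, 2006, V.134, 515--556.

\bibitem{bv} Bellon M.P., Viallet C.-M., Algebraic entropy, {\it Comm. Math. Phys.}, 1999, V.204, 425--437.

\bibitem{bor} Borodin A., Isomonodromy transformations of linear systems of difference equations, {\it Ann. of Math.}, 2004, V.160, 1141--1182.

\bibitem{cj} Cresswell C., Joshi N., The discrete first, second and thirty-fourth Painlev\'e hierarchies, {\it J.~Phys.~A}, 1999, V.32, 655--669.

\bibitem{fs} Fuji K., Suzuki T., Drinfeld--Sokolov hierarchies of type $A$ and fourth order Painlev\'e systems, arXiv:0904.3434.

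\bibitem{gjtv} Gubbiotti G., Joshi N., Tran D.T., Viallet C.-M., Complexity and integrability in 4D bi-rational maps with two invariants, arXiv:1808.04942.

\bibitem{hmvy} Huang C., Mukhin E., Vicedo B., Young C., The solutions of $\mathfrak{gl}_{M|N}$ Bethe ansatz equation and rational pseudodifferential operators, {\it Selecta Math.}, 2019, V.25, Paper 52.

\bibitem{ks} Kac V., Schwarz A., Geometric interpretation of the partition function of 2D gravity, {\it Phys. Lett.~B}, 1991, V.257, 329--334.

\bibitem{kr} Krichever I.M., General rational reductions of the KP hierarchy and their symmetries, {\it Funct. Anal. Appl.}, 1995, V.29, 75--80.

\bibitem{lwz} Liu S.-Q., Wu C.-Z., Zhang Y., Virasoro constraints for Drinfeld--Sokolov hierarchies and equations of Painlev\'e type, arXiv:1908.06707.

\bibitem{noumi} Noumi M., Affine Weyl group approach to Painlev\'e equations, arXiv:math-ph/0304042.

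\bibitem{ny} Noumi M., Yamada Y., Higher order Painlev\'e equations of type $A_l^{(1)}$, {\it Funkcial. Ekvac.}, 1998, V.41, 483--503.

\bibitem{sw} Segal G., Wilson G., Loop groups and equations of KdV type, {\it Publ. Math. IH\'ES}, 1985, V.61, 5--65.

\bibitem{sv} Svinin A.K., Integrable discrete equations derived by similarity reduction of the extended discrete KP hierarchy, {\it SIGMA}, 2006, V.2, Paper 005.

\bibitem{tak} Takenawa T., Algebraic entropy and the space of initial values for discrete dynamical systems, arXiv:nlin/0103011.

\bibitem{vs} Veselov A.P., Shabat A.B., Dressing chains and the spectral theory of the Schr\"odinger operator, {\it Funct. Anal. Appl.}, 1993, V.27, 81--96.

\bibitem{yam} Yamada Y., Determinant formulas for the $\tau$-functions of the Painlev\'e equations of type $A$, {\it Nagoya Math.~J.}, 1999, V.156, 123--134.

\end{thebibliography}
\end{document}
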